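\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\title[A divergence criterion for real Lagrangian surfaces]{A sharp divergence criterion for real Lagrangian surfaces near complex tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A real Lagrangian surface in $\C^2$ with a non-degenerate complex tangent is formally equivalent to a quadric, and Gong proved that the equivalence diverges for a dense set of surfaces. We attach a cubic differential to the complexified curve of complex tangents, and we show that a simple or double zero of it forces divergence. A triple zero does not. This gives explicit polynomial examples and settles the convergence problem for all quartic potentials. It also shows that divergence can always be produced by changing the quartic terms alone.
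\end{abstract}
\maketitle

\section{Introduction}

Let $R(z,\bar z)$ be a real-valued analytic function with $R(0)=dR(0)=0$. The real part of $dz\wedge dp$ vanishes on the surface
\[
M\subset\C^2\colon\ p=R_z(z,\bar z),
\]
so $M$ is \emph{real Lagrangian}. Throughout the paper the origin is a non-degenerate complex tangent, that is, $R_{z\bar z}(0)=0$ and $dR_{z\bar z}(0)\ne0$. By a theorem of S.~M.~Webster~\cite{W}, $M$ is formally equivalent to
\[
Q\colon\ p=2z\bar z+\bar z^2 .
\]
Our aim is to read off from $R$ that no such equivalence converges.

Following X.~Gong~\cite{G}, let $X$ be the space of real convergent series $r=\sum_{i+j>3}r_{ij}z^i\bar z^j$ with $r_{z\bar z}(z,-z)=0$, with the metric $\dist(r,s)=\sup|r_{ij}-s_{ij}|^{1/(i+j)}$. Let $S$ consist of those $r\in X$ for which the surface with $R=z^2\bar z+z\bar z^2+r$ is not holomorphically equivalent to $Q$. The main theorem of~\cite{G} says that $S$ is dense in $X$. Its proof alters infinitely many coefficients of $r$. P.~Ahern and Gong~\cite{AG} later classified the submanifolds with a hypersurface of parabolic complex tangents by means of S.~M.~Voronin's functional moduli~\cite{V}, and found a moduli space of infinite dimension; see also the survey~\cite{GS}. These results do not tell us whether a given polynomial lies in $S$. For hyperbolic complex tangents, polynomial examples of divergence go back to J.~K.~Moser and Webster~\cite{MW}. We know of no earlier polynomial example for real Lagrangian surfaces.

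To state the criterion, suppose that $R(z,w)$ is holomorphic on an open set $\Omega\subset\C^2$ containing $0$, and put $K=R_{zw}$. Let $C$ be the normalization of the irreducible component of $\{K=0\}\subset\Omega$ through $0$. It carries the holomorphic cubic differential
\begin{equation}\label{kappa}
\kappa=K_z\,dz^2\,dw=-K_w\,dz\,dw^2 .
\end{equation}
By reality $K_z(0)=\overline{K_w(0)}\neq0$, so $\kappa$ does not vanish at the origin. For $r\in X$ the curve is $w=-z$, and
\[
\kappa=-k_r(z)\,dz^3,\qquad k_r(z)=2+r_{zzw}(z,-z).
\]

\begin{thm}\label{t1}
Suppose that $\kappa$ has a simple or a double zero on $C$. Then every holomorphic germ on $(\C^2,0)$ which is real on $M$ is constant. In particular, $M$ is not holomorphically equivalent to $Q$.

The bound on the order is sharp: there is a polynomial $r\in X\setminus S$ of degree $6$ with $k_r=2(1+2iz)^3$.
\end{thm}

The zero may be non-real and far from the origin. For instance, $e_0=i(z^3\bar z-z\bar z^3)\in X$ has $k_{\lambda e_0}=2+6i\lambda z$. Hence
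\[
p=2z\bar z+\bar z^2+i\lambda(3z^2\bar z-\bar z^3),\qquad\lambda\in\R\setminus\{0\},
\]
is formally but not holomorphically equivalent to $Q$.

Since $\dist(r,r+\lambda e_0)=|\lambda|^{1/4}$, the next result contains the density theorem of~\cite{G}.

\begin{thm}\label{t2}
Let $r,e\in X$ with $e_{zzw}(z,-z)\not\equiv0$, and put $\Lambda=\{\lambda\in\R: r+\lambda e\notin S\}$.
\begin{enumerate}
\item[(a)] $\Lambda$ is bounded and has logarithmic capacity zero.
\item[(b)] If $r$ is entire and $e=e_0$, then $\Lambda$ has at most one point.
\end{enumerate}
\end{thm}

The case $r=0$ shows that (b) is optimal. For polynomials we obtain the following.

\begin{thm}\label{t3}
\begin{enumerate}
\item[(a)] If $R$ is a polynomial of degree at most $4$, then $M$ is holomorphically equivalent to $Q$ if and only if $\{z\in\C:R_{z\bar z}=0\}$ is a circle, a line, or two parallel lines.
\item[(b)] A polynomial $r\in X$ of degree at most $5$ lies outside $S$ if and only if $r_{z\bar z}$ is a function of $z+\bar z$.
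\item[(c)] Among the polynomials in $X$ of degree at most $n$, $n\geq4$, those outside $S$ lie in a semialgebraic set of codimension at least $2(n-3)/3$.
\end{enumerate}
\end{thm}

We do not determine all polynomials outside $S$. In particular, we do not know whether convergence forces the order of every zero of $\kappa$ to be divisible by $3$.

As in~\cite{G}, we work with the involutions of~\cite{MW}. Section~2 introduces the formal generator of their product. In section~3 we show that its convergence propagates along a curve of fixed points. This carries us to a zero of $\kappa$, where the map has an algebraic model. Section~4 proves divergence for the models, and the theorems are deduced in sections~5 and~6.

Several ideas are borrowed. The passage to a model at a complex singularity comes from the theory of separatrix splitting~\cite{GL}, and singular points of the complexified curve play a similar role for polynomially integrable billiards~\cite{BM,Gl}. Obstructing a flow by analytic continuation is classical in one variable~\cite{B}. The Bernoulli series of section~4 is the one used in~\cite{G}. The capacity argument follows R.~P\'erez-Marco~\cite{PM}; J.~Rib\'on~\cite{Ri} has used potential theory for generators of unipotent maps.

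\section{Formal theory and the infinitesimal generator}

Call a point of $\{K=0\}$ \emph{regular} if $K_zK_w\ne0$ there. Near such a point the implicit function theorem defines involutions $\tau_1(z,w)=(z',w)$ and $\tau_2(z,w)=(z,w')$ by
\begin{equation}\label{tau}
\int_0^1K(z+\theta(z'-z),w)\,d\theta=0,\qquad
\int_0^1K(z,w+\theta(w'-w))\,d\theta=0 .
\end{equation}
These are the Moser--Webster involutions; their definition does not use the reality of $R$. The first preserves $(w,R_w)$ and the second preserves $(z,R_z)$. So both preserve
\[
\Theta=K\,dz\wedge dw=dR_w\wedge dw=dz\wedge dR_z .
\]
From (\ref{tau}) we get $K\circ\tau_i=-K+O(K^2)$ and
\begin{equation}\label{first}
z'=z-2K/K_z+O(K^2).
\end{equation}
Thus in the coordinates $(x,y)=(K,z)$ the map $\sigma=\tau_2\tau_1$ has the form
\begin{equation}\label{shear}
\sigma(x,y)=\bigl(x+a(y)x^2+O(x^3),\ y+c(y)x+O(x^2)\bigr),
\end{equation}
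with $c=-2/K_z\ne0$.

Any holomorphic map of the form (\ref{shear}), defined near $\{0\}\times D$ with $D\subset\C$ a domain, will be called a \emph{shear} along $x=0$. Here $c$ is allowed to vanish. The notion does not depend on the coordinates. The operator $\Delta h=h\circ\sigma-h$ raises the order in $x$. Hence
\[
V=\log(1+\Delta)=\sum_{n\ge1}x^n\bigl(a_n(y)\partial_x+b_n(y)\partial_y\bigr)
\]
is a formal vector field with $a_n,b_n$ holomorphic on $D$. It is also independent of the coordinates, and we call it the \emph{generator} of $\sigma$. We say that $V$ \emph{converges at} $y_0\in D$ if its Taylor series at $(0,y_0)$ converges. In that case $\sigma$ is the time-one map of $V$ near $(0,y_0)$, and $\sigma^*V=V$.

\begin{lemma}\label{integral}
If some non-constant holomorphic germ is real on $M$, then $V$ converges at the origin. This is the case if $M$ is holomorphically equivalent to $Q$.
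\end{lemma}

\begin{proof}
Let $f$ be such a germ, with $f(0)=0$. As in~\cite{MW}, the non-constant function $H=f(z,R_z)=\bar f(w,R_w)$ is invariant under both involutions. Write $H=x^kh(y)+O(x^{k+1})$ with $h\not\equiv0$. Invariance under (\ref{shear}) gives $ch'+kah=0$. Since $c(0)\ne0$, we get $h(0)\ne0$, and so $k\ge1$. Thus $H=\xi^k$, where $\xi/x$ is a unit and $\xi\circ\sigma=\xi$.

Write $\Theta=\xi g(\xi,y)\,d\xi\wedge dy$, where $g(0)\neq0$, and put $\eta=\int_0^yg\,dy$. Then $\sigma$ preserves $\xi$ and $\xi\,d\xi\wedge d\eta$. Therefore $\sigma(\xi,\eta)=(\xi,\eta+\varphi(\xi))$ and $V=\varphi(\xi)\partial_\eta$ with $\varphi$ holomorphic. For the last assertion, note that $p+z^2$ is real on $Q$.
\end{proof}

All our convergent examples come from the next lemma.

\begin{lemma}\label{examples}
Suppose that $K=g(A(z)+\bar A(w))A'(z)\bar A'(w)$, where $A(0)=0\ne A'(0)$ and $g$ is real with $g(0)=0\ne g'(0)$. Then $M$ is holomorphically equivalent to $Q$.
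\end{lemma}

\begin{proof}
Let $G'=g$ and $G(0)=0$. Then $R_z=A'(z)G(A(z)+\bar A(w))+h(z)$. In the coordinates $z_1=A(z)$, $p_1=2(p-h(z))/(g'(0)A'(z))$, the surface is $p_1=\xi^2$, where $\xi=x+O(x^2)$ is a real analytic function of $x=z_1+\bar z_1$. Write $x=\xi\,U_1(\xi^2)+2U_2(\xi^2)$ and put $z_2=(z_1-U_2(p_1))/U_1(p_1)$. On $M$ we have $z_2+\bar z_2=\xi$. So $(z_2,p_1-z_2^2)$ maps $M$ to $Q$.
\end{proof}

\section{Continuation of convergence}

\begin{prop}\label{prop}
Let $\sigma$ be a shear along $\{0\}\times D$ with $c\not\equiv0$. If its generator converges at one point of $D$, then it converges at every point of $D$.
\end{prop}

\begin{proof}
The set $D'$ of points of convergence is open. We shall show that it contains each of its limit points $y_0$ with $c(y_0)\ne0$. Then it contains the connected set $\{c\ne0\}$. On a small circle about a zero of $c$ we then have $|a_n|+|b_n|\le N^n$ for some $N$, and the maximum principle gives $D'=D$.

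Near $y_0$, multiply $x$ by a non-vanishing solution of $ch'+ah=0$, which makes $a=0$. Then change $y$ so that $c=1$. Now
\begin{equation}\label{straight}
\sigma^{\pm1}(x,y)=(x+O(x^3),\ y\pm x+O(x^2)).
\end{equation}
Take $y_1\in D'\setminus\{y_0\}$ very close to $y_0$, and use $(x,y-y_1)/(y_0-y_1)$ as new coordinates. Then (\ref{straight}) holds near $\{0\}\times\{|y|\le4\}$, the generator converges at $0$, and $y_0=1$. Choose $\delta\in(0,1)$ so that $V$ is holomorphic for $|x|,|y|<3\delta$ and $\sigma^*V=V$ for $|x|,|y|<2\delta$.

We first extend $V$ along orbits. Let $\epsilon>0$ be small, and let $\epsilon/2<|x|<2\epsilon$. If $|y|<3$ and $|y+nx|<3$ with $n\in\mathbb Z$, then $|n|\le12/\epsilon$. Induction in (\ref{straight}) gives, uniformly,
\begin{equation}\label{orbit}
\sigma^n(x,y)=(x+O(\epsilon^2),\ y+nx+O(\epsilon)).
\end{equation}
Consider the open set
\[
T=\{\epsilon/2<|x|<2\epsilon,\ |y|<3,\ \dist(y,\R x)<\delta/2\}.
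\]
For $(x,y)\in T$, the integers $n$ with $|y+nx|<\delta$ form a non-empty interval. By (\ref{orbit}), the corresponding points $\sigma^n(x,y)$ lie in the bidisc of radius $2\delta$. Hence $W=(\sigma^n)^*V$ at $(x,y)$ does not depend on the choice of $n$ in this interval. So $W$ is a holomorphic vector field on $T$, and $W=V$ where $|y|<\delta$.

Next we use Hartogs' continuity principle. For $0\le b\le1$, the disc $\zeta\mapsto(\epsilon\zeta,\,b(1+\zeta^2))$ has its boundary in $T$, because $1+\zeta^2=2\zeta\operatorname{Re}\zeta$ for $|\zeta|=1$. Thus, taking components,
\[
F(\zeta,b)=\frac1{2\pi i}\int_{|\xi|=1}\frac{W(\epsilon\xi,\,b(1+\xi^2))}{\xi-\zeta}\,d\xi
\]
is holomorphic for $|\zeta|<1$ and $b$ in a complex neighborhood of $[0,1]$. For small $b$ it equals $V(\epsilon\zeta,b(1+\zeta^2))$. Therefore $F(x/\epsilon,\,y/(1+x^2/\epsilon^2))$ continues $V$ holomorphically to a neighborhood of $\{0\}\times[0,1]$. By the identity theorem its Taylor coefficients in $x$ are the $a_n,b_n$. So $V$ converges at $y_0$.
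\end{proof}

\section{Model equations}

Give $z$ the weight $1$ and $w$ the weight $\nu\in\{1,2\}$. Let
\begin{equation}\label{model}
K_0=(w-z^\nu)U_0(z,w),\qquad U_0(1,1)\ne0,
\end{equation}
be a weighted homogeneous polynomial of weight $d-1-\nu$. Then $(1,1)$ is a regular point. Put $t=w/z^\nu$. By homogeneity, the map $\sigma$ of $K_0$ is
\[
\sigma_0(t,z)=(f(t),\mu(t)z),\qquad f(1)=f'(1)=\mu(1)=1 .
\]
We write its iterates as $(f^n(t),\mu_n(t)z)$. By (\ref{tau}), $f^n$ and $\mu_n$ are algebraic over $\C(t)$.

With $h(t)=K_0(1,t)$ we have $\Theta=z^{d-1}h\,dz\wedge dt$, so
\begin{equation}\label{area}
\mu^d\,(h\circ f)\,f'=h .
\end{equation}
By (\ref{first}), $\mu=1+\frac2\nu(t-1)+\cdots$. Since $h$ has a simple zero at $1$, (\ref{area}) gives $f=t-\frac{2d}{3\nu}(t-1)^2+\cdots$. So $f$ has a formal generator $v(t)\partial_t$, where $v$ has a double zero at $t=1$.

\begin{prop}\label{hom}
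If $d=5$, or if $d=4$ and $\nu=1$, then $v$ diverges.
\end{prop}

\begin{proof}
Suppose that $v$ converges.

\emph{Step 1: monodromy.} The involution of the $t$-line induced by $\tau_1$ conjugates $f$ to $f^{-1}$. It therefore changes the sign of $dt/v$, and this form has no residue. So $s=\int dt/v$ has a simple pole at $t=1$, and $s\circ f=s+1$. Let $t=\psi(s)$ be the inverse function. The function $g=hv$ has a triple zero at $1$. From (\ref{area}) and $v\circ f=f'v$ we see that
\[
I=z^dg(t)
\]
is invariant under $\sigma_0$. Choose $\rho$ so that $\psi$ is holomorphic and $g(\psi(s))=s^{-3}e^{\chi(s)}$, with $\chi$ holomorphic, on $\{|s|>\rho\}\cup\{\infty\}$. Near $s=\infty$ we get
\[
f^n(\psi(s))=\psi(s+n),\qquad
\mu_n(\psi(s))=\Bigl(\frac{s+n}{s}\Bigr)^{3/d}e^{(\chi(s)-\chi(s+n))/d}.
\]

Fix $n>2\rho$. These functions continue analytically in the annulus $\{|s|>\rho,\ |s+n|>\rho\}\cup\{\infty\}$. After one turn around it, $\psi(s)$ and $\psi(s+n)$ are unchanged, while $\mu_n$ is multiplied by $\zeta=e^{\pm6\pi i/d}$. This is a primitive $d$-th root of unity.

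Let $P$ be the minimal polynomial over $\C(t)$ of $\mu_n$, or of $\mu_nf^n$. Algebraic relations persist under continuation, so $P(\zeta T)$ is a multiple of $P(T)$. As $P(0)\ne0$, only powers of $T^d$ occur in $P$. Hence
\begin{equation}\label{deg}
\text{$\mu_n$ and $\mu_nf^n$ have trace zero and degree divisible by $d$.}
\end{equation}

\emph{Step 2: $d=5$.} The polynomial $K_0$ has degree at most $3$. By (\ref{tau}), $z\mu_n(t)$ lies in a field obtained from $\C(z,w)=\C(z,t)$ by successive extensions of degree at most $3$. So the degree of $\mu_n$ is prime to $5$, contrary to (\ref{deg}).

\emph{Step 3: $d=4$.} Interchanging $z$ and $w$ replaces $\sigma_0$ by its inverse. So we may assume that $K_0=(w-z)(w-\gamma z)$ with $\gamma\ne1$. Put
\[
F_1(t)=\int_\infty^tt^{-4}h\,dt,\qquad F_2(t)=\int_0^th\,dt .
\]
Then $F_2$ is a cubic polynomial. The function $F_1$ is a polynomial in $1/t$, cubic if $\gamma\ne0$ and quadratic if $\gamma=0$. The involution $\tau_1$ preserves $w$ and $F_1(t)$, and $\tau_2$ preserves $z$ and $F_2(t)$. Let $(E_i)$ be the symmetric equation in $t,t'$ obtained from $F_i(t')=F_i(t)$ by removing the solution $t'=t$. Its degree in $t'$ is $\deg F_i-1$.

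Let $(z_j,w_j)$ be the successive images of $(z_0,w_0)=(z,w)$ under $\tau_1,\tau_2,\tau_1,\dots$. Put $t_j=w_j/z_j$ and $L_j=\C(t_0,\dots,t_j)$. Then $t_j$ is a root of $(E_i)$ over $L_{j-1}$, where $i\equiv j\bmod2$. We claim that this equation is always irreducible.

Granting the claim, consider $\mathbf u_j=(z_j,w_j)/z_0\in L_j^2$. At an odd step $w$ is unchanged, and the roots $z'$ of (\ref{tau}) have sum $-z+\mathrm{const}\cdot w$. The even steps are similar. So the trace of $\mathbf u_j$ from $L_j$ to $L_{j-1}$ is $A_j\mathbf u_{j-1}$, where $A_j$ is an invertible constant triangular matrix. The trace of $\mathbf u_{2n}=(\mu_n,\mu_nf^n)$ down to $L_0$ is therefore non-zero. This contradicts (\ref{deg}).

\emph{Step 4: proof of the claim.} We work on the Riemann sphere. Put
\[
Z_0=\{1,\gamma\},\qquad Z_i=F_i^{-1}(F_i(Z_0))\setminus Z_0\quad(i=1,2).
\]
If $F_i$ is cubic, then $Z_0$ consists of its two simple critical points, and $Z_i$ of the two remaining points of their fibers. At a point of $Z_i$, equation $(E_i)$ has no single-valued meromorphic solution. If $F_1$ is quadratic, then $Z_1$ is empty. A fiber of $F_i$ outside $Z_0\cup Z_i$ is either unramified or a single pole. So at a point outside $Z_0\cup Z_i$, every branch of $(E_i)$ is a local biholomorphism, with value outside $Z_0\cup Z_i$.

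A \emph{chain of length $m$} is a sequence of points $q_0,\dots,q_m$, with alternating indices $i_0,\dots,i_m\in\{1,2\}$, such that:
\begin{itemize}
\item $q_0\in Z_{i_0}$;
\item for $1\le l\le m$, we have $q_{l-1}\notin Z_{i_l}$, and $q_l$ is the value at $q_{l-1}$ of a branch of $(E_{i_l})$.
\end{itemize}
By induction, a chain never meets $Z_0$.

Suppose that the claim first fails at step $j$, with index $i$. Then $F_i$ is cubic and $t_j\in L_{j-1}$. Suppose that there is a chain of length $j-1$ with $i_0=i$. Let $\tilde t_{j-1}$ be the identity germ at $q_0$, and compose it with the branches of the chain to get non-constant germs $\tilde t_{j-2},\dots,\tilde t_0$ at $q_0$. The first $j-1$ equations are irreducible, so $t_l\mapsto\tilde t_l$ embeds $L_{j-1}$ in the field of meromorphic germs at $q_0$. The image of $t_j$ is then a single-valued solution of $(E_i)$ at $q_0\in Z_i$, which is impossible.

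Thus the chains with $i_0=i$ have bounded length. If $\gamma=0$ there are no other chains. If $\gamma\ne0$, then $F_1(\gamma/t)$ is an affine function of $F_2(t)$, so $t\mapsto\gamma/t$ interchanges the two kinds of chains. In both cases the set $Z$, consisting of $Z_0$ and all points of chains, is finite.

The set $Z$ is a union of fibers of $F_1$, and also of fibers of $F_2$. Indeed, it contains $Z_0\cup Z_1\cup Z_2$, so it contains both fibers through each point of $Z_0$. Let $q_m$ be the last point of a chain, and let $i'$ be the index different from $i_m$. If $q_m\in Z_{i'}$, its $F_{i'}$-fiber lies in $Z_0\cup Z_{i'}$. Otherwise the chain extends to every other point of that fiber. The $F_{i_m}$-fiber of $q_m$ lies in $Z_0\cup Z_{i_0}$ if $m=0$. If $m>0$ it is the fiber of $q_{m-1}$, to which the preceding argument applies.

Let $G_i=\prod(F_i-b)$, the product being over the finite values $b\in F_i(Z)$. On $\C^*$ the functions $G_1,G_2$ have no poles and have the same zeros, which are double on $Z_0$ and simple elsewhere. So $G_2=\mathrm{const}\cdot t^NG_1$ for some integer $N$. Then
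\[
H=z^NG_2(t)=\mathrm{const}\cdot w^NG_1(t)
\]
is invariant under $\tau_1$ and $\tau_2$. The quotient $H^4/I^N=G_2^4/g^N$ is meromorphic at $s=\infty$ and has period $1$ in $s$, so it is constant. Comparing orders at $t=1$ gives $8=3N$, which is absurd. The claim, and with it the proposition, is proved.
\end{proof}

\begin{lemma}\label{transfer}
Let $K=(w-z^\nu)U$ be holomorphic near $0$, and let its part of lowest weight be a polynomial $(\ref{model})$ as in Proposition~\ref{hom}. Then $V$ diverges at $(z,z^\nu)$ for all small $z\ne0$.
\end{lemma}

\begin{proof}
Use the coordinates $(t,z)$, and divide (\ref{tau}) by $z^{d-1-\nu}$. We obtain equations for $z'/z$ and $w'/z^\nu$ which are holomorphic near $(t,z)=(1,0)$. At $z=0$ they are the equations for $K_0$. By the implicit function theorem, $\sigma$ extends to a neighborhood of $(1,0)$. The extension is a shear along $t=1$; it preserves $z=0$ and acts there as $f$. If $V$ converged at a point with small $z\ne0$, it would converge at $(1,0)$ by Proposition~\ref{prop}. But its restriction to $z=0$ is $v\partial_t$, which diverges.
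\end{proof}

A second model is needed when another branch of $K=0$ is tangent to $C$. In the next statement, $m=2$ describes such a tangency at the origin, and $m=-1$ describes one at infinity.

\begin{prop}\label{tangent}
Let $(m,l)$ be $(2,4)$ or $(-1,-1)$, and put $u=(w-z)/z^m$, $\eta=z^{m-1}$. Suppose that $K=z^lk(u,\eta)$, where $k$ is holomorphic near $\C\times\{0\}$, $k(0,\eta)=0$ and $k(u,0)=u(u-1)$. Then $V$ diverges at the points of $w=z$ with $\eta\ne0$ small.
\end{prop}

\begin{proof}
Suppose that $V$ converges at such a point. Put $\phi(u)=u^3/3-u^2/2$, and note that $w=z(1+\eta u)$. The involutions $\tau_1$ and $\tau_2$ preserve, respectively, the maps
\begin{align*}
\Pi_1&=\Bigl(w^{-l-m}\int_z^wK(\theta,w)\,d\theta,\ w^{m-1}\Bigr)\\
&=\bigl(\phi(u)+O(\eta),\ \eta+(m-1)u\eta^2+O(\eta^3)\bigr),\\
\Pi_2&=\Bigl(z^{-l-m}\int_z^wK(z,\theta)\,d\theta,\ z^{m-1}\Bigr)
=\bigl(\phi(u)+O(\eta),\ \eta\bigr).
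\end{align*}
The substitution $\theta=z(1+\eta\theta')$ gives these expansions, and shows that both maps are holomorphic in $(u,\eta)$ near $E=\{\eta=0\}$.

Each $\Pi_i$ has a fold at $(0,0)$, with critical set $u=0$. So $\tau_i$ extends to a neighborhood of $(0,0)$ as its deck transformation. On $E$ both act as the involution $\iota\ne\mathrm{id}$ with $\phi\circ\iota=\phi$. Therefore
\begin{equation}\label{onE}
\sigma(u,\eta)=\bigl(u+c(u)\eta+O(\eta^2),\ \eta+(m-1)(u-\iota(u))\eta^2+O(\eta^3)\bigr).
\end{equation}
This is a shear along both axes, and the two generators have the same Taylor series at $(0,0)$. By Proposition~\ref{prop}, applied along $u=0$, this series converges.

As $u$ decreases from $0$ to $-1/2$, the point $\iota(u)$ increases from $0$ to $1$. For $-1/2<u<0$, the derivative $\phi'$ is non-zero at $u$ and at $\iota(u)$. So $\sigma$ continues along this segment of $E$ as $\Pi_2^{-1}\Pi_2\Pi_1^{-1}\Pi_1$, where $\Pi_1^{-1}$ takes values near $(\iota(u),0)$ and $\Pi_2^{-1}$ near $(u,0)$. Formula (\ref{onE}) remains valid.

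The form $\Theta$ is a constant multiple of $\eta^{(l+2)/(m-1)}k\,d\eta\wedge du$. Its invariance under (\ref{onE}) gives $(c\phi')'=(l+2m)(\iota-u)\phi'$. Hence
\[
c(u)\phi'(u)=(l+2m)\int_0^u(\iota(\theta)-\theta)\phi'(\theta)\,d\theta .
\]
The integrand is positive on $(-1/2,0)$, and $l+2m\neq0$. So $c$ has a non-zero limit at $u=-1/2$. By Proposition~\ref{prop}, applied along $E$, the generator converges at every point of $(-1/2,0]$.

We now examine the end point. Both $\Pi_i$ are invertible at $(-1/2,0)$. So $T_i=\Pi_i^{-1}\Pi_i$ maps a neighborhood of $(1,0)$ to a neighborhood of $(-1/2,0)$ with a fold, and $\sigma=T_2T_1^{-1}$. Put $y=w^{m-1}$, which $T_1$ preserves. By the Morse lemma there are coordinates $(\xi,y)$ at $(1,0)$ and $(x,y)$ at $(-1/2,0)$ in which $T_1=(\xi^2,y)$. Since $T_2=T_1$ on $E$ and $T_2$ preserves $\eta$, we have
\[
T_2=\bigl(\xi^2+yA(\xi,y),\ y+y^2B(\xi,y)\bigr),\qquad
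B(\xi,0)=(m-1)(u\circ T_1-u)|_E .
\]
Here $A_0=A(0,0)\ne0$, because $c$ has a non-zero limit. Also $B(\xi,0)=B_0+B_1\xi+\cdots$ with $B_1\ne0$, because $u\circ T_1$ is even in $\xi$ while $\partial_\xi u\ne0$.

Substitute $x=\xi^2$ and $y=\xi^2Y$. Then $\sigma$ becomes
\[
(\xi,Y)\mapsto\Bigl(\xi\sqrt{1+YA},\ Y\,\frac{1+\xi^2YB}{1+YA}\Bigr),
\]
which is a shear along $Y=0$, holomorphic near $(0,0)$. Its generator converges at the points $(\xi,0)$ lying over the segment. By Proposition~\ref{prop} it converges at $(0,0)$.

On the other hand, $\Delta$ preserves each ideal $(\xi^j)$. It acts on $(\xi^j)/(\xi^{j+1})$ as $e^{\mathcal D}-1$, where $\mathcal D=A_0y\partial_x$. Moreover,
\[
\Delta y=B_0y^2+B_1y^2\xi+O(\xi^6),\qquad\Delta(y^2)=O(\xi^6).
\]
Let $T/(e^T-1)=\sum\beta_jT^j$. Applying $\log(1+\Delta)/\Delta$ to $\Delta y$, we obtain
\begin{align*}
Vy&=B_0y^2+B_1y^2\sum_{j\geq0}\beta_j\mathcal D^j\xi+O(\xi^6)\\
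&=B_0\xi^4Y^2+B_1\xi^5Y^2\sum_{j\ge0}\beta_j\,j!\binom{1/2}{j}(A_0Y)^j+O(\xi^6).
\end{align*}
For even $j$ we have $|\beta_j|\ge(2\pi)^{-j}$, and $|\binom{1/2}{j}|$ is of order $j^{-3/2}$. So the coefficient of $\xi^5$ is a divergent series in $Y$. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

By Lemma~\ref{integral}, the first part of the theorem is a consequence of the following.

\begin{prop}\label{main}
If $V$ converges at the origin, then $\kappa$ has no zero of order $1$ or $2$.
\end{prop}

\begin{proof}
The points of $C$ where $\kappa\ne0$ form a connected set, and by (\ref{kappa}) they are regular. By Proposition~\ref{prop}, $V$ converges at all of them.

Suppose that $\kappa$ has a zero of order $1$ or $2$, and translate it to the origin. The reality of $R$ is not used from now on. Let $\alpha$ and $\nu$ be the orders of $z$ and $w$ at this point of $C$. Interchanging the variables if necessary, we may assume that $\alpha\le\nu$. By (\ref{kappa}),
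\[
\ord\kappa=\ord K_w+(\alpha-1)+2(\nu-1).
\]
So $\alpha=1$. Moreover, either $\nu=2$ and $K_w(0)\ne0$, or $\nu=1$ and $j=\ord K_w\in\{1,2\}$.

A change of the variable $z$ in $R$ conjugates the involutions and preserves $\kappa$. We may thus assume that the branch of $C$ is $w=z^\nu$. Then $K=(w-z^\nu)U$, and $K_w=U$ on the branch. There are three cases.

If $\nu=2$, then $U(0)\ne0$, and Lemma~\ref{transfer} applies with $d=5$.

If $\nu=1$ and $U$ has order $j$ at the origin as a function of two variables, then Lemma~\ref{transfer} applies with $d=j+3$.

In the remaining case $\nu=1$, $j=2$ and $dU(0)\ne0$. Then
\[
U=c_1(w-z)+c_2z^2+O(|z|^3+|z||w-z|+|w-z|^2),\qquad c_1c_2\ne0 .
\]
Dilating $(z,w)$ and multiplying $K$ by a constant, we get $c_1=1$, $c_2=-1$. With $u=(w-z)/z^2$ we have $K=z^4(u(u-1)+O(z))$, and Proposition~\ref{tangent} applies with $m=2$.

In each case $V$ diverges at nearby points of the branch, which is a contradiction.
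\end{proof}

For sharpness, let $A(z)=z+iz^2$. Let $R$ be obtained from $\frac13(A(z)+\bar A(w))^3$ by deleting the terms which depend on one variable only. Then
\[
K=2(z+w)(1+iz-iw)(1+2iz)(1-2iw).
\]
So $r=R-z^2w-zw^2$ is a polynomial of degree $6$ in $X$, with $k_r=2(1+2iz)^3$. By Lemma~\ref{examples}, $r\notin S$. This finishes the proof of Theorem~\ref{t1}.

\section{Proofs of Theorems~\ref{t2} and~\ref{t3}}

\begin{proof}[Proof of Theorem~\ref{t2}]
(a) We have $k_{r+\lambda e}=k_r(1+\lambda\varphi)$, where $\varphi=e_{zzw}(z,-z)/k_r$ is non-constant and $\varphi(0)=0$. Choose a small disc about $0$ in which $\varphi'\ne0$ except possibly at $0$. For large $|\lambda|$, the function $\varphi$ takes the value $-1/\lambda$ in this disc, and this gives a simple zero of $k_{r+\lambda e}$. By Proposition~\ref{main}, the generator $V_\lambda$ for $r+\lambda e$ diverges at the origin for all large real $\lambda$. By Lemma~\ref{integral}, $\Lambda$ is bounded.

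The Taylor coefficients of $V$ at the origin, in the coordinates $(z,w)$, are universal polynomials in the $r_{ij}$. Replacing $R$ by $\epsilon^{-3}R(\epsilon z,\epsilon w)$ multiplies $r_{ij}$ by $\epsilon^{i+j-3}$, and the terms of degree $n$ in $V$ by $\epsilon^{n-1}$. So the coefficients of degree $n$ in $V_\lambda$ are polynomials in $\lambda$ of degree less than $n$.

Let $\Lambda_N$ be the compact set of $\lambda\in[-N,N]$ for which these coefficients are bounded by $N^n$ for all $n$. By Lemma~\ref{integral}, $\Lambda\subset\bigcup_N\Lambda_N$. Suppose that some $\Lambda_N$ has positive capacity. Bernstein's lemma~\cite[Theorem~5.5.7]{Ra} gives, for each $\lambda\in\C$, a constant $b$ with $|P(\lambda)|\le b^{\deg P}\max_{\Lambda_N}|P|$ for all polynomials $P$. Then $V_\lambda$ converges for every real $\lambda$, which is false. So each $\Lambda_N$ has capacity zero, and hence so does $\Lambda$.

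(b) Suppose that $\lambda_1\ne\lambda_2$ lie in $\Lambda$. By Theorem~\ref{t1}, all zeros of the entire functions $P_j=k_r+6i\lambda_jz$ have order at least $3$. As $k_r(0)=2$, they have no common zero.

If $k_r$ is transcendental, then $k_r/z$ has only one pole and takes two finite values only with multiplicity at least $3$. Nevanlinna's defect relation with ramification~\cite[Theorem~2.4]{H} would give $1+\frac23+\frac23\le2$. If $k_r$ is a polynomial of degree $n\ge2$, then $zk_r'-k_r=zP_j'-P_j$ has degree $n$. But it has at least $2n/3$ zeros, counted with multiplicity, among the zeros of each $P_j$. If $\deg k_r\le1$, then one of the $P_j$ has a simple zero. Each case is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(a) Here $\deg K\le2$. Let $\ell$ be the linear part of $K$, which is real and non-zero. If the real zero set of $K$ is a line or two parallel lines, then $K$ is a polynomial in $\ell$, and Lemma~\ref{examples} applies with $A$ linear. If it is a circle with center $z_0$, the lemma applies with $A=\log(1-z/z_0)$ and $g$ a multiple of $e^x(e^x-1)$.

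Two cases remain. In the first, $K=\ell\ell'$, where the lines $\ell=0$ and $\ell'=0$ cross. On $\ell=0$ the function $K_z$ is a constant multiple of $\ell'$, so $\kappa$ has a simple zero.

In the second, $K$ is irreducible and $K_{zz}\ne0$. Its discriminant with respect to $z$ is a polynomial in $w$ of degree at most $2$ and is not a square. So it has a simple root $w_0$. At the point of $C$ over $w_0$ we have $K_w\ne0$, the function $z$ is a local parameter, and $w-w_0$ has order $2$. Thus $\kappa$ has a double zero. In both cases Theorem~\ref{t1} applies.

(b) Sufficiency follows from Lemma~\ref{examples}. Conversely, let $r\notin S$. Since $\deg k_r\le2$, Theorem~\ref{t1} gives $k_r\equiv2$. Hence
\[
K=x(2+c_1x+c_2x^2+c_3xz),\qquad x=z+w .
\]
Suppose that $c_3\ne0$. Replace $w$ by $-w$, and remove $c_1$ by a translation along the diagonal. After a dilation and multiplication by a constant,
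\[
K=z^{-1}\bigl(u(u-1)+c_4u^3\eta\bigr),\qquad u=z(w-z),\quad\eta=z^{-2}.
\]
By Proposition~\ref{tangent} with $m=-1$, the generator diverges at distant points of $C$. But it converges on all of $C$ by Lemma~\ref{integral} and Proposition~\ref{prop}. So $c_3=0$.

(c) The map $r\mapsto k_r(iy)$ is affine. It sends the polynomials in $X$ of degree at most $n$ onto the real polynomials $P(y)$ of degree at most $n-3$ with $P(0)=2$. Indeed, $P$ is attained by $K=(z+w)P((z-w)/2i)$. If $r\notin S$, then $P$ has at most $(n-3)/3$ distinct complex roots by Theorem~\ref{t1}. Such polynomials form a semialgebraic set of dimension at most $(n-3)/3$ in a space of dimension $n-3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} P.~Ahern and X.~Gong, \emph{Real analytic manifolds in $\C^n$ with parabolic complex tangents along a submanifold of codimension one}, Ann. Fac. Sci. Toulouse Math. (6) 18 (2009), 1--64.
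\bibitem{B} I.~N.~Baker, \emph{Fractional iteration near a fixpoint of multiplier 1}, J. Austral. Math. Soc. 4 (1964), 143--148.
\bibitem{BM} M.~Bialy and A.~E.~Mironov, \emph{Angular billiard and algebraic Birkhoff conjecture}, Adv. Math. 313 (2017), 102--126.
\bibitem{GL} V.~G.~Gelfreich and V.~F.~Lazutkin, \emph{Splitting of separatrices: perturbation theory and exponential smallness}, Russian Math. Surveys 56 (2001), 499--558.
\bibitem{Gl} A.~Glutsyuk, \emph{On polynomially integrable Birkhoff billiards on surfaces of constant curvature}, J. Eur. Math. Soc. 23 (2021), 995--1049.
\bibitem{G} X.~Gong, \emph{Divergence of the normalization for real Lagrangian surfaces near complex tangents}, Pacific J. Math. 176 (1996), 311--324.
\bibitem{GS} X.~Gong and L.~Stolovitch, \emph{A survey on normal forms of real submanifolds with CR singularity}, arXiv:2605.13157.
\bibitem{H} W.~K.~Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.
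\bibitem{MW} J.~K.~Moser and S.~M.~Webster, \emph{Normal forms for real surfaces in $\C^2$ near complex tangents and hyperbolic surface transformations}, Acta Math. 150 (1983), 255--296.
\bibitem{PM} R.~P\'erez-Marco, \emph{Total convergence or general divergence in small divisors}, Comm. Math. Phys. 223 (2001), 451--464.
\bibitem{Ra} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.
\bibitem{Ri} J.~Rib\'on, \emph{Non-embeddability of general unipotent diffeomorphisms up to formal conjugacy}, arXiv:0902.2985.
\bibitem{V} S.~M.~Voronin, \emph{The Darboux--Whitney theorem and related questions}, in Nonlinear Stokes phenomena, Adv. Soviet Math. 14, Amer. Math. Soc., 1993, 139--233.
\bibitem{W} S.~M.~Webster, \emph{Holomorphic symplectic normalization of a real function}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 19 (1992), 69--86.
\end{thebibliography}
\end{document}
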